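\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ch}{\operatorname{Ch}}

\begin{document}

\title{A balanced version of Alexander's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a balanced version of Alexander's theorem on stellar subdivisions. Two simplicial complexes have isomorphic chromatic subdivisions if and only if they are connected by balanced stellar subdivisions, one two-dimensional move, and their inverses. Exactly one move in each dimension is needed. This answers a question of Murai and Suzuki. We also prove that even triangulations of a closed manifold with the same coloring monodromy are connected by these moves, as well as by cross-flips. This solves a problem of Izmestiev, Klee and Novik in all dimensions.
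\end{abstract}

\maketitle

\section{Introduction}

A basic theorem of Alexander \cite{Al} and Newman \cite{Ne1} says that two simplicial complexes have isomorphic subdivisions if and only if they are connected by stellar subdivisions and their inverses, and that subdivisions of edges are enough. For closed manifolds, Pachner \cite{Pa} showed that one can use bistellar flips instead (see \cite{Li} for an exposition). These operations do not respect vertex colorings. A $d$-dimensional complex is \emph{balanced} if its vertices can be properly colored with $d+1$ colors. A balanced version of Pachner's theorem is known. Izmestiev, Klee and Novik \cite{IKN} proved that balanced triangulations of a closed PL manifold are connected by \emph{cross-flips}. Juhnke-Kubitzke and Venturello \cite{JV} extended this to manifolds with a common boundary, and showed that $2^d$ types of cross-flips suffice. For Alexander's theorem, the natural candidates are the balanced stellar subdivisions of Fisk \cite{Fi} and of Izmestiev and Joswig \cite{IJ}. However, Murai and Suzuki \cite{MS} showed that they fail already on surfaces. We consider the following two questions.
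\begin{itemize}
\item On surfaces, edge subdivisions, edge welds and pentagon contractions connect all balanced triangulations \cite[Theorem 1.2]{MS}. What takes the place of this theorem in higher dimension \cite[Question 4.10]{MS}? In particular, what must be added to balanced stellar subdivisions to recover Alexander's theorem?
\item Are two even triangulations of a closed manifold with the same coloring monodromy connected by cross-flips \cite[Problem 3]{IKN}? For surfaces this follows from \cite{KNS}, as observed in \cite[Remark 4.9]{MS}.
\end{itemize}

All complexes in this paper are finite. A \emph{ball} or a \emph{sphere} means a balanced combinatorial ball or sphere of dimension $n\ge0$, colored with $n+1$ colors. A face of a ball is \emph{interior} if it is not in the boundary. An \emph{$n$-dimensional move} is a pair $(X,X')$ of $n$-balls with the same colors and the same colored boundary. Suppose that a complex $K$ contains a join $X*L$, where $L$ is any complex, possibly $\{\emptyset\}$, and that
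\begin{itemize}
\item[(M1)] every face of $K$ containing an interior face of $X$ belongs to $X*L$;
\item[(M2)] every interior face of $X'$ which is a face of $K$ is an interior face of $X$.
\end{itemize}
Then we can put $X'*L$ in the place of $X*L$. We call this a \emph{replacement of $X$ by $X'$ along $L$}. Its inverse is again a replacement. If $K$ is pure and balanced, then so is the new complex.

We write $[a,b,c,\dots]$ for the path, or the cycle, through the listed vertices, and we identify a face with the simplex that it spans. We use two kinds of moves.
\begin{itemize}
\item Let $F$ be a simplex, and take a new vertex $v'$, the \emph{antipode} of $v$, for each $v\in F$. The join of the $0$-spheres $\{v,v'\}$ is the boundary of a cross-polytope. Let $Q_F$ be obtained from it by deleting the facet $F$. For $\dim F\ge1$, replacing $F$ by $Q_F$ along its link is the \emph{balanced subdivision} of $F$, and the inverse is a \emph{balanced weld}. For an edge $F=uv$ we have $Q_F=[u,v',u',v]$, and we speak of a BE-subdivision and a BE-weld.
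\item A \emph{pentagon splitting} (P-splitting) at $v$ replaces the disc $v*[w,x,y,z]$ by the disc $vwz\cup v'*[w,x,y,z,w]$, along some $L$. The inverse is a \emph{pentagon contraction} (P-contraction).
\end{itemize}
On surfaces these are the six operations studied in \cite{MS}.

Let $K'$ be a subdivision of $K$. The \emph{carrier} of a face of $K'$ is the smallest face of $K$ containing it. We say that $K'$ is \emph{chromatic} if every vertex of $K'$ can be labeled by a vertex of its carrier so that adjacent vertices have different labels. These are the subdivisions which respect every coloring of $K$, and the name comes from distributed computing \cite{HS}. Our main result is that the pentagon is the only thing missing, in every dimension and for arbitrary singularities.

\begin{theorem}\label{thm:main}
For simplicial complexes $K$ and $K'$, the following conditions are equivalent.
\begin{itemize}
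\item[(a)] $K$ and $K'$ have isomorphic chromatic subdivisions.
\item[(b)] $K$ can be transformed into $K'$ by balanced subdivisions, balanced welds, P-splittings and P-contractions.
\item[(c)] $K$ can be transformed into $K'$ by BE-subdivisions, BE-welds, P-contractions, and balanced subdivisions and welds of faces of dimension at least $3$.
\end{itemize}
\end{theorem}

Next, we consider manifolds. A triangulation of a closed connected PL $d$-manifold $M$ is \emph{even} if every $(d-2)$-face lies in an even number of facets. A coloring of one facet then propagates along paths, and this defines the \emph{coloring monodromy} $\pi_1(M)\to S_{d+1}$, up to conjugation. The balanced triangulations are those with trivial monodromy.

\begin{theorem}\label{thm:even}
Let $M$ be a closed connected PL manifold of dimension $d\ge2$. Any two even triangulations of $M$ with the same coloring monodromy are connected by the operations in Theorem~\ref{thm:main}(c). They are also connected by cross-flips.
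\end{theorem}

For balanced triangulations of surfaces, the first statement is \cite[Theorem 1.2]{MS}. Our last result shows that Theorem~\ref{thm:main} cannot be improved. Its first part extends \cite[Theorem 1.1]{MS} to all dimensions.

\begin{theorem}\label{thm:necessary}
Let $M$ be a closed connected PL manifold of dimension $d\ge2$.
\begin{enumerate}
\item The balanced triangulations of $M$ fall into infinitely many classes under balanced subdivisions and welds.
\item Every family of moves which connects all balanced triangulations of $M$ contains a $d$-dimensional move.
\end{enumerate}
\end{theorem}

Up to inverses, the list in Theorem~\ref{thm:main}(c) has one move in each positive dimension. Hence the least number of moves for which Theorem~\ref{thm:main} holds for all complexes of dimension at most $d$ is exactly $d$. This is in contrast with the theorem of Alexander and Newman, where one move serves in all dimensions.

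The rest of the paper has three sections. In Section~\ref{sect:balls}, we prove a key lemma on balanced balls. In Section~\ref{sect:proof}, we deduce Theorems~\ref{thm:main} and \ref{thm:even} from it. In Section~\ref{sect:nece}, we prove Theorem~\ref{thm:necessary}.

\section{Operations for balanced balls}\label{sect:balls}

In this section, we show that every move is a composition of the operations in Theorem~\ref{thm:main}(b), wherever it is applied.

We first fix some terminology. Balls and spheres which are joined are assumed to have disjoint sets of colors. A \emph{subball} has the same dimension as the ball or sphere containing it, and it is replaced along $\{\emptyset\}$. We use two standard facts \cite[Chapter 3]{RS}. The closure of the complement of a subball of a sphere is a ball. Attaching an $n$-ball to an $n$-ball, or removing it, along an $(n-1)$-ball of the boundary gives a ball.

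A \emph{mate} of a ball $B$ is a ball $B'$ with the same colors and the same boundary such that $B\cap B'=\partial B$. Then $B\cup B'$ is a sphere. A mate is \emph{fresh} if its interior vertices are new and each of its interior faces contains one of them. Every ball has a fresh mate: rename the interior vertices, and subdivide the interior faces which contain no interior vertex.

A cross-flip replaces an induced subcomplex, isomorphic to a shellable and co-shellable ball in the boundary of a cross-polytope, by the complementary ball. We need the following theorem.

\begin{theorem}[Juhnke-Kubitzke and Venturello {\cite[Theorems 1.3 and 1.4]{JV}}]\label{thm:JV}
Two balls with the same colors and the same colored boundary are connected by a sequence of basic cross-flips which keeps the boundary fixed.
\end{theorem}

The \emph{basic} cross-flips are obtained by dividing the facets of the boundary of a simplex into two sets, and then subdividing certain faces which do not contain a fixed vertex $x$ (see \cite[\S2.3]{JV}). One of the two sets is a cone with apex $x$. Hence a basic cross-flip either renames a vertex or exchanges
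\begin{equation}\label{eq:basic}
x*B\qquad\text{and}\qquad x*B'\cup y*(B\cup B'),
\end{equation}
where $B$ is a ball and $B'$ is a mate of $B$. This is all that we use about them.

An \emph{elementary operation} is an operation in Theorem~\ref{thm:main}(b) or the renaming of a vertex. It replaces a ball $D$ by a mate $D'$ along some $L$, and we say that it \emph{uses} the vertices of $D$ and $D'$. For a move $(X,X')$, we write
\[
X\sim X'
\]
if every replacement of $X$ by $X'$, in any complex $K$ and along any $L$, is a composition of elementary operations which use no vertex of $K$ outside $X$.

\begin{lemma}\label{lm:rules}
The relation $\sim$ is an equivalence relation. If $X\sim X'$, then $X*S\sim X'*S$ for every sphere $S$, and $Y\sim Y'$ whenever a ball $Y'$ is obtained from a ball $Y$ by replacing a subball $X$ by $X'$.
\end{lemma}

\begin{proof}
A replacement of $X*S$ by $X'*S$ along $L$ is a replacement of $X$ by $X'$ along $S*L$. A replacement of $Y$ by $Y'$ along $L$ is a replacement of $X$ by $X'$ along $L$. Thus only transitivity needs a proof.

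Let $X\sim X'\sim X''$, and let $K''$ be obtained from $K$ by replacing $X$ by $X''$ along $L$. We may assume that the interior vertices of $X'$ are new. The only obstacles to passing through $X'$ are the faces $G$ of $K$ which are interior faces of $X'$ but not faces of $X$. Such a face has all its vertices in $\partial X$, and it is not a face of $X''$ by (M2). So no face containing $G$ lies in $X*L$ or in $X''*L$. Subdivide such faces in $K$ until none is left, and make the same subdivisions in $K''$. This preserves (M1), and creates no new face on the old vertices. We can now replace $X$ by $X'$, replace $X'$ by $X''$, and undo the subdivisions.
\end{proof}

We also need two identities. The first one is a form of \cite[Lemma 4.2]{MS}.

\begin{lemma}\label{lm:identities}
\begin{enumerate}
\item A P-splitting is a BE-subdivision followed by a P-contraction. A P-contraction is a P-splitting followed by a BE-weld.
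\item The balanced subdivision of a triangle is a composition of two BE-subdivisions, a P-splitting and a BE-weld.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply a P-splitting to $v*[w,x,y,z]$ along $L$, and then a P-splitting to $z*[v,w,v',y]$ along $L$, with new vertex $x'$. The resulting disc is $[v,x',v',x]*\{w,y\}\cup vyz$. So the composition is the BE-subdivision of $vx$, and both statements follow.

(2) Let $abc$ be a triangle with link $L$. Let $\Pi=\lk(ab)$, and let $\Pi'$ be $\Pi$ with $c$ renamed $c'$. Subdivide $ab$ into $[a,b',a',b]$, and then subdivide $a'c$ into $[a',c',a'',c]$. The links of $b'c$ and $b'a''$ are now $\{a,a''\}*L$ and $\{c,c'\}*L$. Hence we can apply a P-splitting to $b'*[a,c,a'',c']$ along $L$, with new vertex $b''$. After this, the links of $b'$ and $a'$ are $\{a,a'\}*\Pi'$ and $\{b,b'\}*\Pi'$, so we can weld $[a,b',a',b]$. The effect is that $abc*L$ has been replaced by
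\[
\bigl(abc'\cup a''b*\{c,c'\}\cup b''*[a,c,a'',c',a]\bigr)*L=Q_{abc}*L. \qedhere
\]
\end{proof}

The following is the key lemma of the paper.

\begin{lemma}\label{lm:key}
We have $X\sim X'$ for every move $(X,X')$.
\end{lemma}

We use induction on the number $k$ of colors. The case $k=1$ is a renaming. If $k=2$, then $X$ and $X'$ are paths whose lengths have the same parity, and BE-subdivisions and BE-welds suffice. For the rest of this section, we fix $k\ge3$ and assume Lemma~\ref{lm:key} for fewer than $k$ colors. We use Lemma~\ref{lm:rules} without further mention.

We shall treat an operation more general than \eqref{eq:basic}, which is a simplicial relative of the insertion of a dipole \cite{FG}. Let $F$ be a nonempty simplex and $B$ a ball such that $F*B$ has $k$ colors. Let $Q$ and $B'$ be mates of $F$ and $B$. We say that $B$ is \emph{$F$-good}, or just \emph{good}, if
\begin{equation}\label{eq:good}
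F*B\ \sim\ F*B'\cup Q*(B\cup B').
\end{equation}
The right-hand side is the ball complementary to $F*B$ in the sphere $(F\cup Q)*(B\cup B')$. In this ball, $B'$ is joined with the sphere $F\cup Q$, and $Q$ is joined with the sphere $B\cup B'$. Hence, by the induction hypothesis, goodness does not depend on the choice of $Q$ and $B'$.

\begin{lemma}\label{lm:good}
\begin{enumerate}
\item If $B$ is a simplex, or if $B=C*S$ for a ball $C$ and a sphere $S$, then $B$ is good.
\item A cone $u*C$ over a ball $C$ is $F$-good if and only if $C$ is $(F\cup\{u\})$-good.
\item Let $B_1$ be obtained from $B$ by replacing a good subball $C$ by a mate $C'$. If $B_1$ is good, then so is $B$.
\item Let $u$ be a vertex of $\partial B$ whose star $u*C$ is good, let $C'$ be a fresh mate of $C$, and let $B_1=B\cup u*C'$. If $B_1$ is good, then so is $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a simplex $B$, take $Q=Q_F$ and $B'=Q_B$. Then \eqref{eq:good} is the balanced subdivision of $F\cup B$. For $B=C*S$, the relation \eqref{eq:good} with $C$ in place of $B$ holds by the induction hypothesis, and we join it with $S$.

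(2) For suitable mates, both conditions say that $F*u*C$ is equivalent to its complement in $(F\cup Q)*\{u,u'\}*(C\cup C')$.

For (3) and (4), let $Q$ and $Q_1$ be two fresh mates of $F$. Let $\Pi$ be a sphere with the colors of $B$, and let $\Pi_1$ be obtained from $\Pi$ by replacing a good subball $C$ by a mate $C'$. Since $Q\sim F$ by the induction hypothesis, we have
\begin{equation}\label{eq:cell}
\begin{split}
Q*\Pi\ \sim\ F*\Pi\ &\sim\ F*\Pi_1\cup Q_1*(C\cup C')\\
&\sim\ Q*\Pi_1\cup Q_1*(C\cup C').
\end{split}
\end{equation}

(3) Let $B'$ be a fresh mate of $B$. It is also a mate of $B_1$. We use the goodness of $C$, the goodness of $B_1$, and then \eqref{eq:cell} for $\Pi=B\cup B'$. This gives
\begin{align*}
F*B&\sim F*B_1\cup Q_1*(C\cup C')\\
&\sim F*B'\cup Q*(B_1\cup B')\cup Q_1*(C\cup C')\\
&\sim F*B'\cup Q*(B\cup B').
\end{align*}

(4) Put $S=C\cup C'$. Then $u$ is an interior vertex of $B_1$ with link $S$. Let $B_2$ be $B_1$ with $u$ renamed $u'$, and let $E$ be a fresh mate of $B_1$. The ball $B'=E\cup u*C'$ is a mate of $B$, and $B\cup B'=B_1\cup E$. We use the goodness of $u*C$ with the mate $u*C'\cup u'*S$, and then the goodness of $B_2$. This gives
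\begin{align*}
F*B&\sim F*(B_2\cup u*C')\cup Q_1*\{u,u'\}*S\\
&\sim F*B'\cup Q*(B_2\cup E)\cup Q_1*\{u,u'\}*S.
\end{align*}
The sphere $B_2\cup E$ is obtained from $B\cup B'$ by replacing $u*S$ by $u'*S$, and $u*S$ is good by (1). By \eqref{eq:cell}, the last ball is equivalent to $F*B'\cup Q*(B\cup B')$.
\end{proof}

We write $B\to B_1$ in the situations of (3) and (4), and we call the operation in (4) \emph{capping $u$ with $C'$}. To prove that a ball is good, it is enough to find a chain of arrows from it to a good ball. By (1), the star of an interior vertex may be replaced by any mate. Also, every elementary operation along a sphere gives an arrow.

\begin{proof}[Proof of Lemma~\ref{lm:key}]
By Theorem~\ref{thm:JV} and \eqref{eq:basic}, it suffices to show that $B$ is $F$-good for all $F$ and $B$. We use a second induction, on the number $g=k-|F|$ of colors of $B$. If $g=1$, then $B$ is a simplex.

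\medskip
\noindent[Case 1] Suppose that $g=2$, so that $B$ is a path. Paths with one or two edges are good by Lemma~\ref{lm:good}(1). If the path with three edges is good, then Lemma~\ref{lm:good}(3) allows us to shorten every longer path by two edges. So let $B=[w,a,b,z]$.

If $|F|=1$, then \eqref{eq:good} with $B'=wz$ is a P-splitting. Otherwise, write $F=F_1\cup\{x\}$ with $F_1\neq\emptyset$. By Lemma~\ref{lm:good}(2), it is enough to show that the disc $x*[w,a,b,z]$ is $F_1$-good. The stars of $b$ and $w$ in this disc are $bx*\{a,z\}$ and $wxa$. They are $F_1$-good by Lemma~\ref{lm:good}(1). Cap $b$ with $[a,x_1,z]$, and cap $w$ with $[x,a_1,x_2,a]$. We obtain the disc
\[
b*[x,z,x_1,a,x]\ \cup\ w*[x,a,x_2,a_1,x].
\]
We now make four replacements, each of a subball which is good by Lemma~\ref{lm:good}(1).
\begin{itemize}
\item[(i)] Replace $xa*\{w,b\}$ by $[x,p,q,a]*\{w,b\}$.
\item[(ii)] Replace the star of $b$ by $b_1*[x,z,x_1,p,x]\cup b_2*[p,x_1,a,q,p]$.
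\item[(iii)] Replace $[w,q,b_2,x_1]*\{p,a\}$ by $wx_1*\{p,a\}$.
\item[(iv)] Replace $[w,p,b_1,z]*\{x,x_1\}$ by $wz*\{x,x_1\}$.
\end{itemize}
The result is $w*[x,z,x_1,a,x_2,a_1,x]$, which is good.

\medskip
\noindent[Case 2] Suppose that $g\ge3$. By Lemma~\ref{lm:good}(2) and the induction on $g$, every cone over a ball is good. In particular, we may cap any boundary vertex. Fix a color $j$ of $B$. After capping all boundary vertices of color $j$, we may assume that $\partial B$ has no vertex of color $j$. Let $B_0=f*\partial B$, where $f$ is a new vertex of color $j$.

We first attach a collar to $B$. Take the vertices $u$ of $\partial B$ one at a time, and let $\Lambda$ be the link of $u$ in the current boundary. Cap $u$ with $u_1*\Lambda$, where $u_1$ has color $j$. Then cap $u_1$ with $u_2*\Lambda$, where $u_2$ has the color of $u$. This attaches $[u,u_1,u_2]*\Lambda$, and changes the boundary only by renaming $u$ to $u_2$. Let $N$ be the union of all attached pieces. Then there is a chain of arrows from $B$ to $B\cup N$, and no vertex of $B$ lies on the boundary of $B\cup N$.

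The ball $B_0\cup N$ is good. Indeed, we can weld the paths $[f,u,u_1,u_2]$ along the spheres $\Lambda$, in the order in which the pieces were attached. The result is a cone with apex $f$ over a sphere.

Since $g<k$, we have $B\sim B_0$. Hence $B\cup N$ is transformed into $B_0\cup N$ by elementary operations which use no boundary vertex. All intermediate complexes are balls, and each operation is along a sphere or along $\{\emptyset\}$. It remains to show that each of these operations, say from $A$ to $A_1$, is realized by a chain of arrows from $A$ to $A_1$. This is clear for operations along a sphere. Along $\{\emptyset\}$, the subdivision of a facet and the P-splitting replace a cone, so they give arrows. A P-contraction is a P-splitting followed by a BE-weld along a $0$-sphere, by Lemma~\ref{lm:identities}(1).

The only remaining operation is the weld of a facet. Thus let $A$ be obtained from $A_1$ by subdividing a facet $\sigma$, all of whose vertices are interior. Write $\sigma=\{s,t\}\cup G$, where $G\ne\emptyset$ because $g\ge3$. Put $\rho=\{t\}\cup G$, and let $\Pi$ be the link of $s$ in $A_1$. Starting from $A_1$, subdivide the edge $st$ into $[s,t',s',t]$, and then subdivide the face $\{s'\}\cup G$, whose link is $\{t,t'\}$. Call the result $A_3$, and the intermediate ball $A_2$. Both subdivisions are along spheres, so $A_3\to A_2\to A_1$.

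Let $y$ be the antipode of $s'$ in the second subdivision. Its link in $A_3$ is
\[
\{t,t'\}*(G\cup Q_G)=\rho\cup Q_\rho ,
\]
and its star meets $\Pi$ exactly in $\rho$. So if we remove the star of $y$ from the subdivided ball $s*\Pi$, we are left with a ball $E$. The boundary of $E$ is $\Pi$ with $\rho$ replaced by $Q_\rho$. On the other hand, for suitable names of the antipodes, we have $Q_\sigma=y*(\rho\cup Q_\rho)\cup s*Q_\rho$. Hence the star of $s$ in $A$ is $s*\partial E$, and $A_3$ is obtained from $A$ by replacing this star by $E$. After renaming the interior vertex $s$ of $E$, this gives $A\to A_3$, and the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:even}}\label{sect:proof}

We use the following result on extensions of colorings.

\begin{theorem}[Izmestiev, Klee and Novik {\cite[Theorem 3.1]{IKN}}]\label{thm:ext}
Let $K$ be a subcomplex of a complex $L$ with $\dim L<m$. Every proper $m$-coloring of $K$ extends to a proper $m$-coloring of a subdivision of $L$ in which $K$ is not subdivided.
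\end{theorem}

We always apply it to the cone over the triangulated boundary of a convex cell.

\begin{lemma}\label{lm:trans}
Having isomorphic chromatic subdivisions is an equivalence relation, and condition (b) of Theorem~\ref{thm:main} implies condition (a).
\end{lemma}

\begin{proof}
A chromatic subdivision of a chromatic subdivision is chromatic. So, for the first statement, it is enough to show that two chromatic subdivisions $K_1$ and $K_2$ of $K$ have isomorphic chromatic subdivisions. Let $c_1$ and $c_2$ be their labelings by vertices of $K$.

Move the vertices of $K_2$ slightly and generically inside their carriers. This does not change the isomorphism type of $K_2$. Suppose that the relative interiors of $\sigma_1\in K_1$ and $\sigma_2\in K_2$ meet. Then they have a common carrier $\sigma$. By moving the vertices of $\sigma_2$ in their carriers and changing barycentric coordinates, a point of the relative interior of $\sigma_2$ can be moved in every direction parallel to $\sigma$. Hence, by Sard's theorem, $\sigma_1$ and $\sigma_2$ are transverse in $\sigma$. Therefore
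\begin{equation}\label{eq:dim}
\dim(\sigma_1\cap\sigma_2)=|\sigma_1|+|\sigma_2|-|\sigma|-1<|c_1(\sigma_1)\cap c_2(\sigma_2)|.
\end{equation}
Using Theorem~\ref{thm:ext}, triangulate the convex cells $\sigma_1\cap\sigma_2$ in order of increasing dimension, and color each of them properly with the labels in $c_1(\sigma_1)\cap c_2(\sigma_2)$. This is possible by \eqref{eq:dim}, since the set of labels for a face of a cell is contained in that for the cell. The result is a chromatic subdivision of both $K_1$ and $K_2$.

A balanced subdivision is chromatic: realize $Q_F$ as a Schlegel diagram in $F$, and label $v'$ by $v$. For a P-splitting along $L$, draw the two discs in a convex pentagon, with $v'$ in general position. Let $c_1$ and $c_2$ be their $3$-colorings. The inequality in \eqref{eq:dim} again holds for all cells. So the two discs have a common chromatic subdivision in which the boundary is not subdivided, and we join it with $L$.
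\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (b) and (c) are equivalent by Lemma~\ref{lm:identities}. By Lemma~\ref{lm:trans}, it remains to connect a complex $K$ to a chromatic subdivision $K'$ by elementary operations. We follow the classical proof of Alexander's theorem \cite{Li}, with Lemma~\ref{lm:key} in place of the starring of a ball.

For $j\ge0$, let $K_j$ be obtained from $K$ by the balanced subdivisions of all faces of dimension greater than $j$, in order of decreasing dimension. Every face of $K_j$ has the form $\tau\cup\lambda$, where $\tau$ is in the $j$-skeleton of $K$ and $\lambda$ consists of new vertices. For a chromatic subdivision $T$ of the $j$-skeleton, let $K_j[T]$ be the union of the joins $T|_\tau*\lambda$.

Suppose that $T$ and $T'$ agree, together with their labels, outside the interior of one $j$-face $\tau$. Then $T|_\tau$ and $T'|_\tau$ are balls colored by the vertices of $\tau$, with the same boundary. Moreover, $K_j[T']$ is obtained from $K_j[T]$ by replacing $T|_\tau$ by $T'|_\tau$ along $\lk_{K_j}(\tau)$. By Lemma~\ref{lm:key}, the two complexes are connected by elementary operations. Changing one $j$-face at a time, we see that the same holds whenever $T$ and $T'$ agree on the $(j-1)$-skeleton.

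Let $T_j$ be the restriction of $K'$ to the $j$-skeleton. For $j\ge1$ we have $K_{j-1}[T_{j-1}]=K_j[T']$, where $T'$ is the restriction of $K_{j-1}[T_{j-1}]$ to the $j$-skeleton. Since $T'$ and $T_j$ agree on the $(j-1)$-skeleton, $K_{j-1}[T_{j-1}]$ is connected to $K_j[T_j]$. Finally, $K_0[T_0]=K_0$ is obtained from $K$ by balanced subdivisions, and $K_j[T_j]=K'$ for $j=\dim K$.
\end{proof}

We now turn to even triangulations. Let $\xi$ be a covering space of $M$ with $d+1$ sheets. A \emph{$\xi$-coloring} of a triangulation of $M$ assigns to each vertex a point of the fiber over it, so that the two ends of each edge lie in different sheets over this edge. Over a ball, $\xi$ is trivial and a $\xi$-coloring is an ordinary proper coloring. A triangulation has a $\xi$-coloring if and only if it is even and its coloring monodromy is the monodromy of $\xi$. In this case $\xi$ is the partial unfolding of \cite{IJ}.

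\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $K$ and $K'$ be the two triangulations. Both have $\xi$-colorings for the same $\xi$. By Theorem~\ref{thm:ext}, a $\xi$-colored subdivision of the boundary of a simplex extends over the simplex. Applying this to the faces of a common subdivision of $K$ and $K'$, in order of increasing dimension, we obtain a common subdivision $T$ which has a $\xi$-coloring.

We claim that $K$ is connected to $T$ by replacements of $d$-balls. List the faces $\tau_1,\tau_2,\dots$ of $K$ in order of increasing dimension. We construct $\xi$-colored subdivisions $K=K^0,K^1,K^2,\dots$ of $K$ such that $K^i$ agrees with $T$, including colors, on $\tau_1,\dots,\tau_i$. On the faces not containing $\tau_i$, let $K^i$ agree with $K^{i-1}$. On $\tau_i$, let it agree with $T$. Extend it over the faces properly containing $\tau_i$ by Theorem~\ref{thm:ext}. Then $K^{i-1}$ and $K^i$ differ only in the interior of the star of $\tau_i$ in $K$. Their restrictions to this star are balanced $d$-balls with the same colored boundary. The last $K^i$ is $T$, which proves the claim. The same argument applies to $K'$. Lemmas~\ref{lm:key} and \ref{lm:identities} now give the first statement.

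For the second statement, we would like to apply Theorem~\ref{thm:JV} to each of these replacements. This is possible when the ball $X$ being replaced is an induced subcomplex. In that case, every ball put in the place of $X$ is again induced, so cross-flips in the ball are cross-flips in the whole complex. We reduce to this case by a subdivision.

For a $\xi$-colored triangulation $J$, let $\Ch(J)$ be obtained by the balanced subdivisions of all faces of positive dimension, in order of decreasing dimension. Write $v_\sigma$ for the antipode of $v$ created when $\sigma$ is subdivided. Suppose that the faces in a set $\mathcal U$ have been subdivided so far. By induction, the faces of the current complex are the sets
\begin{equation}\label{eq:faces}
\sigma_0\cup\{v_{\sigma_1}:v\in U_1\}\cup\dots\cup\{v_{\sigma_r}:v\in U_r\}.
\end{equation}
Here $r\ge 0$, $\sigma_0\subset\sigma_1\subset\dots\subset\sigma_r$ are faces of $J$, the face $\sigma_0$ is not in $\mathcal U$ and may be empty, $\sigma_1,\dots,\sigma_r\in\mathcal U$, and $\emptyset\ne U_i\subset\sigma_i\setminus\sigma_{i-1}$.

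Let $G$ be the next face to be subdivided. The vertices of its link are the $v_\sigma$ with $\sigma\supsetneq G$ and $v\in\sigma\setminus G$. If all vertices of a face \eqref{eq:faces} lie in the star of $G$, then $\sigma_0\subset G$, and we obtain another face on replacing $\sigma_0$ by $G$. So the star of $G$ is an induced balanced ball. Therefore $J$ is connected to $\Ch(J)$ by cross-flips.

Finally, let $J'$ be obtained from $J$ by replacing a $d$-ball $X$ by $X'$. Then $\Ch(J')$ is obtained from $\Ch(J)$ by replacing $\Ch(X)$ by $\Ch(X')$. The ball $\Ch(X)$ is induced in $\Ch(J)$. Indeed, a face \eqref{eq:faces} with $r\ge1$ lies in $\sigma_r$ and has a vertex in the interior of $\sigma_r$, while the nonempty faces with $r=0$ are vertices. Thus $J$, $\Ch(J)$, $\Ch(J')$ and $J'$ are connected by cross-flips.
\end{proof}

\section{Necessary operations for balanced complexes}\label{sect:nece}

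In this section, we prove Theorem~\ref{thm:necessary}. As in \cite{MS}, the obstruction in its first part comes from bipartite graphs. We consider two \emph{reductions} of a bipartite graph.
\begin{itemize}
\item[(I)] Delete a vertex $x$ which is \emph{dominated} by another vertex $y$, that is, every neighbor of $x$ is a neighbor of $y$.
\item[(II)] Replace a path $[u,p,q,v]$ by the edge $uv$, where $p$ and $q$ have degree $2$ and $uv$ is not an edge.
\end{itemize}
The next lemma extends \cite[Lemma 2.1]{MS}, where the deleted vertices have degree at most $2$. For (I) alone it is well known \cite{HN}.

\begin{lemma}\label{lm:core}
If reductions are applied to a bipartite graph until none is possible, then the resulting graph is unique up to isomorphism.
\end{lemma}

\begin{proof}
Reductions decrease the number of vertices. By Newman's lemma \cite{Ne2}, it suffices to show that the results of any two reductions of a graph can be reduced further to isomorphic graphs.

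Suppose that both have type (I), and delete $x$ and $x'$. If $x$ and $x'$ have the same neighbors, then the results are isomorphic. Otherwise, since domination is transitive, each of them is still dominated after the other is deleted.

Suppose that both have type (II). If they shorten the same maximal path or cycle of vertices of degree $2$, or if they have the same ends $u,v$, then the results are isomorphic. Otherwise they commute.

Suppose that one deletes $x$, dominated by $y$, and the other replaces $[u,p,q,v]$. Since $uv$ is not an edge, $x$ is neither $p$ nor $q$. If $x=u$, then $y=q$ and $u$ has degree $1$. Deleting $u$ and then $p$ gives a graph isomorphic to the result of (II). The case $x=v$ is symmetric. In the remaining case the two reductions commute. Indeed, after (II) the vertex $x$ is dominated by $v$ if $y=p$, by $u$ if $y=q$, and by $y$ otherwise.
\end{proof}

We call the graph in Lemma~\ref{lm:core} the \emph{core}.

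\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
(1) For a balanced triangulation $K$ of $M$, let $K_{ij}$ be the bipartite graph spanned by the vertices of colors $i$ and $j$. We claim that the balanced subdivision of a face $F$ does not change the core of $K_{ij}$.

If $F$ has neither color, then $K_{ij}$ does not change. If $F$ has one of the two colors, at a vertex $u$, then we add the vertex $u'$, which is dominated by $u$. If $F$ is an edge with colors $i$ and $j$, then we apply the inverse of (II). If $F$ properly contains such an edge $uv$, then we add the path $[u,v',u',v]$ and keep $uv$. In this case $v'$ is dominated by $v$, and after its deletion $u'$ is dominated by $u$. This proves the claim.

The coloring of $K$ is unique up to a permutation of the colors. So the finite set of cores of the graphs $K_{ij}$ is invariant under balanced subdivisions and welds. Now let $K$ be the barycentric subdivision of a triangulation $T$ of $M$, colored by dimension. Then $K_{01}$ is obtained from the graph of $T$ by placing one vertex on each edge. Since the graph of $T$ is simple and has minimum degree at least $3$, no reduction applies to $K_{01}$. As $T$ can be arbitrarily large, there are infinitely many classes.

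(2) Fix one color of a ball or a sphere. Every facet has exactly one ridge without this color. Hence a sphere has an even number of facets, and the parity of the number of facets of a ball is determined by its colored boundary.

Suppose that an $n$-dimensional move $(X,X')$ is applied to a balanced triangulation of $M$ along $L$. Then $n\le d$, and if $n<d$, then $L$ is a sphere. In that case the number of facets changes by
\[
\bigl(f_n(X')-f_n(X)\bigr)\,f_{d-n-1}(L)\equiv0\pmod 4,
\]
where $f_i$ counts $i$-dimensional faces. On the other hand, the balanced subdivision of a facet adds $2^{d+1}-2\equiv2\pmod4$ facets.
\end{proof}

We end with two remarks and a question.

\begin{remark}
By Theorems~\ref{thm:main} and \ref{thm:even}, any two balanced triangulations of a closed connected PL manifold of dimension at least $2$ have isomorphic chromatic subdivisions. For singular spaces, condition (a) of Theorem~\ref{thm:main} cannot be weakened to PL homeomorphism. For example, join two vertices by three paths of length $2$, or by three paths of length $3$. The two graphs are balanced and homeomorphic, but every move preserves the parity of the distance between the two branch vertices.
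\end{remark}

\begin{remark}
By Theorem~\ref{thm:necessary}(2), the three operations of \cite[Theorem 1.2]{MS} do not connect the balanced triangulations of any closed manifold of dimension $d\ge3$. The theorem does not show that a fixed $d$-manifold needs the subdivisions of faces of dimensions $3,\dots,d-1$, and we do not know whether it does.
\end{remark}

\begin{question}
Adiprasito and Pak \cite{AP} proved that, in Alexander's theorem, all subdivisions can be made before all welds. In Theorem~\ref{thm:main}(b), can all balanced subdivisions and P-splittings be made before all balanced welds and P-contractions?
\end{question}

\end{document}
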